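\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\El}{\mathcal E}
\newcommand{\Sch}{\mathcal S}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Crystalline order of dislocation networks]{Crystalline order of dislocation networks in Peierls-Nabarro models for semi-coherent interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

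\begin{abstract}
We study the vectorial Peierls-Nabarro energy of a planar interface between two three-dimensional crystals, with arbitrary anisotropic elasticity, an arbitrary smooth periodic potential and an arbitrary non-degenerate misfit. We prove that the dislocations have crystalline order at every temperature, zero included. In every translation invariant equilibrium state the slip stays at bounded mean square distance from an affine map, and the state splits into phases whose periods are exactly the points of Bollmann's O-lattice. We then show that this cannot be improved to periodicity of minimizers: there are energies in this class, with sinusoidal potential, which have no periodic ground state. Even in isotropic elasticity, suitable potentials exclude all periods up to any prescribed size.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section*{Introduction}

When two crystals with slightly different spacing or orientation meet along a plane, their mismatch is taken up by a network of dislocation lines. The classical theory \cite{VdM,Bo} postulates that this network is periodic, and that its periods form a lattice which can be read off from the geometry of the two crystals, the {\it O-lattice}. The purpose of this paper is to determine how much of this postulate follows from the energy.

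Fanzon, Ponsiglione and Scala \cite{FPS} addressed the question for a one-dimensional interface, a scalar slip and an $H^{\frac12}$ energy with rigid cores. They proved that optimal dislocations are asymptotically uniformly distributed, and that they are evenly spaced in a limit model on the circle. Exact periodicity for rigid cores was then obtained by De Luca, Ponsiglione and Spadaro \cite{DPS}; see \cite{CSa,DPPS} for tilt boundaries and for other fractional energies, and \cite{CSp} for energy bounds in a planar nonlinear model. All these results concern point dislocations at zero temperature. The periodicity proofs rest on the ordering of the line, through convexity, comparison principles or complete monotonicity. On a two-dimensional interface the slip is a vector, and dislocations can bend, split and react to form microstructures \cite{CGM}. None of those tools is then available in general.

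We consider the energy formally given by
\begin{equation}\label{intro}
E(u)=\frac12\int_{\R^2}v\cdot Qv\,dx+\int_{\R^2}W(u)\,dx,\qquad v(x):=u(x)-Mx .
\end{equation}
Here $u$ is the slip, $M$ is the misfit matrix, $W$ is periodic with respect to the lattice $\Lambda$ of Burgers vectors, and $Q$ is the elastic Dirichlet-to-Neumann operator. At positive temperature $Q$ also contains an arbitrarily small fourth order term, which regularizes the short scales. The dislocation density is encoded by $\nabla u$, and the O-lattice is $M^{-1}\Lambda$. The energy is invariant under all translations of $u$.

Our main result, Theorem \ref{main}, says that this continuous symmetry is spontaneously broken at every temperature, and that what remains of it is exactly the O-lattice. In every translation invariant equilibrium state there is a random phase $\Theta$, independent of $x$, such that
\[
\EE\,|u(x)-Mx-\Theta|^2\le C\qquad\text{for all }x\in\R^2 .
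\]
Conditioning on $\Theta$ gives equilibrium states in which the law of the dislocation density is $M^{-1}\Lambda$-periodic and has no other period. There is no small parameter, no symmetry assumption on the elastic constants or on $W$, and no hypothesis on the shape of the dislocations. Along the way we prove that in every equilibrium state, and in particular in every entire minimizer, the dislocations are uniformly distributed up to an error of boundary order (Theorem \ref{unif}).

In Section \ref{sec:per} we show that periodicity of the law cannot be replaced by periodicity of the configurations, even at zero temperature. Theorem \ref{aper} provides energies \eqref{intro}, with the sinusoidal potential, which have no periodic ground state of any period. Their elastic symbols are generic small perturbations of those produced by two anisotropic Dirichlet energies. Theorem \ref{large} applies instead to any given real symbol, hence to isotropic elasticity, and to any invertible misfit. It states that for every $N$ there is a smooth potential for which no ground state has a period cell made of at most $N$ cells of the O-lattice. We do not know whether, in isotropic elasticity, a single potential can exclude all periods.

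Bounded distance from an affine map is a classical property of {\it scalar} minimizers in periodic media \cite{Mo}; see \cite{CV} for a nonlocal counterpart. That theory depends on the maximum principle. At positive temperature, breaking of continuous translation symmetry is classical for the one-dimensional Coulomb gas \cite{Ku,AM}, and displacement bounds for one-dimensional Riesz gases have been obtained recently in \cite{Pei}. The principle that bounded fluctuations force symmetry breaking, which we also use, comes from \cite{AM,AGL}. For models with dislocations, \cite{BCH,GT} prove that the order of a three-dimensional {\it host} crystal survives a dilute gas of loops at low temperature. Here the dislocations have a density imposed by the misfit, and it is their own arrangement that is ordered. To our knowledge, no result of this kind was available for a general vectorial interface energy, even at zero temperature.

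\section{Heuristic derivation and related models}\label{sec:heur}

This section only motivates the model and the method.

\subsection{The interface and its energy}
Two linearly elastic crystals occupy the half-spaces $\{\pm x_3>0\}$. Before any deformation, the offset between the two lattices at a point $x$ of the interface is $Mx$. For instance, $M$ is a multiple of the identity for a mismatch of spacings, and it is skew-symmetric for a small twist. If the tangential displacement jumps by $v$, the offset becomes $u=Mx+v$. The interatomic forces depend only on $u$ modulo $\Lambda$, through the potential $W$.

Minimizing the bulk energy for given $v$ leaves a quadratic form with a matrix symbol $A(k)$, which is positive definite and homogeneous of degree one \cite{KCO,CGM}. For two isotropic crystals with shear modulus $G$ and Poisson ratio $\sigma$,
\[
A(k)=\frac G2\,|k|\Big(I+\frac{\sigma}{1-\sigma}\,\frac{k\otimes k}{|k|^2}\Big).
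\]
A scalar slip with $A(k)=|k|$ gives the two-dimensional version of the relaxed functional proposed in \cite[Section 1.3]{FPS}. At positive temperature such an energy alone would not produce continuous fields. We therefore take $Q=A+\kappa\Delta^2$, where $\kappa$ fixes an atomic length.

\subsection{Why the misfit creates order}
Multiply the equation $Qv+\nabla W(u)=0$ by the transpose of $\nabla u=M+\nabla v$. Both $(\nabla u)^T\nabla W(u)$ and $(\nabla v)^TQv$ are divergences, so that
\[
M^TQv+\Div T=0 ,
\]
where $T$ is the configurational stress of Eshelby \cite{Es}. If $M^T$ is injective, the long waves of $v$ are obtained from $T$ by an operator of order zero. Since $T$ has the size of an energy density, one expects $v$ to be bounded in mean square. The equation alone would only give that $Qv$ is bounded.

\subsection{Comparison with Coulomb gases}
At positive temperature we replace the above identity with an integration by parts in the space of configurations. This is the analogue of the loop equations and of the transport method for log and Coulomb gases \cite{Jo,LS}, and we extract moments from it in the spirit of \cite{BMP}. A new difficulty is that a deformation of the plane turns the law of our field into a singular one, so the deformation has to be corrected at high frequencies. The cancellation in $(\nabla v)^TQv$ is related to the commutator estimates of \cite{DR}.

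\section{The mathematical model}

\subsection{Admissible configurations and equilibrium states}
Let $m\in\{1,2\}$. The case $m=1$ describes a single family of dislocations, and $m=2$ a network. We fix the following data.
\begin{itemize}
\item A matrix $M\in\R^{m\times2}$ of rank $m$, with a right inverse $M^+$.
\item A function $W\in C^\infty(\R^m)$ whose group of periods is a lattice $\Lambda$ of rank $m$.
\item A smooth, positively $1$-homogeneous map $A$ from $\R^2\setminus\{0\}$ to the positive definite Hermitian $m\times m$ matrices, with $A(-k)=\overline{A(k)}$.
\item An inverse temperature $\beta\in(0,\infty]$ and a number $\kappa\ge0$, with $\kappa>0$ if $\beta<\infty$.
\end{itemize}
We set $Q(k):=A(k)+\kappa|k|^4I$, and use the same letter for a symbol and for its Fourier multiplier. Constants may depend on these data and on the exponent $p$ below, but not on the equilibrium state.

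We always write $v=u-Mx$. The class $\X$ of admissible configurations consists of the continuous maps $u:\R^2\to\R^m$ such that
\[
\int_{\R^2}\frac{|v(x)|}{(1+|x|)^3}\,dx<\infty ,
\]
two maps being identified if they differ by a constant in $\Lambda$. We require convergence in $\X$ to hold both locally uniformly and in this weighted norm, so that $\X$ is a Polish space. Translations act on it by $\tau_au:=u(\cdot+a)$.

For $\zeta$ in the Schwartz class $\Sch=\Sch(\R^2;\R^m)$, the function $Q\zeta$ is $O((1+|x|)^{-3})$ and has zero integral. Hence the variation of the energy
\[
\Delta_\zeta E(u):=\int v\cdot Q\zeta+\frac12\int\zeta\cdot Q\zeta+\int\big(W(u+\zeta)-W(u)\big)
\]
is a continuous function on $\X$. We say that $u\in\X$ is a {\it ground state} if $\Delta_\zeta E(u)\ge0$ for all $\zeta\in\Sch$. For $\beta=\infty$, an {\it equilibrium state} is a probability measure $\mu$ on $\X$ concentrated on ground states. For $\beta<\infty$, it is a probability measure $\mu$ with the Gibbs property
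\begin{equation}\label{gibbs}
\EE\,F(u-\zeta)=\EE\big[F(u)\,e^{-\beta\Delta_\zeta E(u)}\big]\qquad\text{for all }\zeta\in\Sch\text{ and all bounded Borel }F .
\end{equation}
Notice that
\begin{equation}\label{ui}
|2\Delta_\zeta E-\Delta_{2\zeta}E|\le\int\zeta\cdot Q\zeta+C\|\zeta\|_{L^1}.
\end{equation}
So \eqref{gibbs} for $2\zeta$ bounds $e^{-\beta\Delta_\zeta E}$ in $L^2(\mu)$. In particular, it is enough to check \eqref{gibbs} on a countable dense subgroup of $\Sch$.

\subsection{A first estimate}
The letters $r,r',R,\e$, when used as scales, denote integer powers of $2$. Let $\hat\phi$ be smooth, radial and nonincreasing, equal to $1$ for $|k|\le1$ and to $0$ for $|k|\ge2$. Let $S_r$ be the multiplier with symbol $\hat\phi(rk)$, and set
\[
P_r:=S_r-S_{2r},\qquad g_r:=P_rg,\qquad q_r:=r^{-1}+\kappa r^{-4}.
\]
The symbol of $P_r$ is supported in the annulus $\mathcal C_r:=\{\frac1{2r}\le|k|\le\frac2r\}$, and we denote its kernel by $\psi_r$. The symbols $Q(k/r)/q_r$ are convex combinations of $A(k)$ and $|k|^4I$. Therefore, after a smooth localization to $|k|\sim1/r$, the kernel of $Q^{\pm1}$ is bounded by
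\begin{equation}\label{ker}
C_n\,q_r^{\pm1}\,r^{-2}(1+|x|/r)^{-n}\qquad\text{for every }n,
\end{equation}
and each derivative gains a factor $r^{-1}$. For $R\ge1$ the kernels of $\nabla S_R$ and $QS_R$ are $O((R+|x|)^{-3})$. Thus, for $u\in\X$, both $\nabla S_Rv$ and $QS_Rv$ tend to zero locally uniformly as $R\to\infty$, and
\begin{equation}\label{lp}
v(x)-v(y)=\sum_r\big(v_r(x)-v_r(y)\big).
\end{equation}

Given an equilibrium state $\mu$, a random field $g$ and $1\le p<\infty$, we set
\[
\|g\|_p:=\sup_{x\in\R^2}\|g(x)\|_{L^p(\mu)} .
\]
Convolution with an integrable kernel is bounded for this norm. In particular, $\|\nabla v_r\|_p\le Cr^{-1}\|v_r\|_p$ and $\|Qv_r\|_p\le Cq_r\|v_r\|_p$. If $\mu$ is the Dirac mass at a ground state, $\|\cdot\|_p$ is just the supremum norm.

\begin{lemma}\label{apriori}
In every equilibrium state, for all $r$, $p$, $x$ and $y$,
\[
\|v_r\|_p\le Cr^{\frac23},\qquad \|v(x)-v(y)\|_{L^p(\mu)}\le C|x-y|^{\frac23}.
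\]
\end{lemma}

\begin{proof}
Fix $x$ and a unit vector $\nu\in\R^m$. Let $Y:=\nu\cdot v_r(x)$, $t:=q_rr^{8/3}$ and $\zeta:=t\,Q^{-1}[\psi_r(\cdot-x)\nu]$. By \eqref{ker}, $|\zeta(y)|\le Cr^{2/3}(1+|y-x|/r)^{-6}$. Since $W$ is bounded and Lipschitz,
\[
\int v\cdot Q\zeta=tY,\qquad \int\zeta\cdot Q\zeta\le Ctr^{\frac23},\qquad
\int|W(u\pm\zeta)-W(u)|\le C\int|\zeta|^{\frac12}\le Cr^{\frac73}\le Ctr^{\frac23}.
\]
Hence $\Delta_{\mp\zeta}E\le t(\mp Y+Cr^{2/3})$. For $\beta=\infty$ this gives $|Y|\le Cr^{2/3}$. For $\beta<\infty$, \eqref{gibbs} with $F=1$ gives
\[
\EE\exp\big(\beta t(\pm Y-Cr^{\frac23})\big)\le1 .
\]
As $tr^{2/3}=r^{7/3}+\kappa r^{-2/3}\ge\min\{1,\kappa\}$, the variable $r^{-2/3}|Y|$ has exponential tails, uniformly in $r$ and $x$. This proves the first bound. The second follows from \eqref{lp}, by summing $\min\{r^{2/3},|x-y|r^{-1/3}\}$ over $r$.
\end{proof}

\begin{proposition}\label{exist}
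For every $\beta\in(0,\infty]$ there is a translation invariant equilibrium state.
\end{proposition}

\begin{proof}
Let $\Gamma\subset M^{-1}\Lambda$ be a lattice of $\R^2$, and consider the energy \eqref{intro} for $v$ on the torus $\mathbb T_n:=\R^2/n\Gamma$. If $\beta=\infty$, let $\mu_n$ be the law of a uniformly random translate of a minimizer $u$. If $\beta<\infty$, let $v$ be the sum of a uniform element of $\R^m/\Lambda$ and of an independent Gaussian field with zero average and covariance $(\beta Q)^{-1}$. This field is continuous because $\kappa>0$. We obtain $\mu_n$ by weighting its law with $\exp(-\beta\int_{\mathbb T_n}W(u))$ and normalizing. By the Cameron-Martin formula, $\mu_n$ satisfies the analogue of \eqref{gibbs} on $\mathbb T_n$. In both cases $\mu_n$ is translation invariant.

The proof of Lemma \ref{apriori} applies to $\mu_n$, uniformly in $n$, with $\zeta$ replaced by its periodization $\zeta^n$. Indeed $v_r=0$ unless $r\le Cn$, and in that case $|\zeta^n|\le Cr^{2/3}$ and $\int_{\mathbb T_n}|\zeta^n|^{1/2}\le\int_{\R^2}|\zeta|^{1/2}$. In particular, minimizers are continuous. By the resulting moment bounds and Kolmogorov's criterion, $(\mu_n)$ is tight in $\X$. Let $\mu$ be a limit point.

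For fixed $\zeta\in\Sch$, the functions $\zeta^n$ are bounded and converge to $\zeta$ locally uniformly. Moreover, the variation of the energy on $\mathbb T_n$ produced by $\zeta^n$ is $\Delta_\zeta E(u)+o(1)$, uniformly in $u$. So minimality passes to the limit. For bounded uniformly continuous $F$, so does \eqref{gibbs}, the densities being uniformly integrable by \eqref{ui}.
\end{proof}

We will also use that an equilibrium state determines the potential.

\begin{lemma}\label{period}
If $\mu$ is an equilibrium state both for $W$ and for $W(\cdot+b)$, then $b\in\Lambda$.
\end{lemma}

\begin{proof}
The function $U:=W(\cdot+b)-W$ has zero mean, so it suffices to show that it is constant. If $\beta<\infty$, the two densities in \eqref{gibbs} coincide. Hence, for almost every $u$, we have $\int(U(u+\zeta)-U(u))=0$ for a dense set of $\zeta$, and so for all $\zeta$. Differentiating, $\nabla U(u+\zeta)\equiv0$ for all $\zeta$, that is, $\nabla U=0$.

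If $\beta=\infty$, the two Euler-Lagrange equations give $\nabla U(u)\equiv0$ for some ground state $u$. By Lemma \ref{apriori}, $u(M^+y)=y+O(1+|y|^{2/3})$. Thus $u$ is onto by Brouwer's theorem, and again $\nabla U=0$.
\end{proof}

\section{Long-range order}

The first statement holds for all equilibrium states. Applied to Dirac masses, it gives deterministic bounds for every ground state.

\begin{theorem}[Uniform distribution]\label{unif}
Let $\mu$ be an equilibrium state, $p<\infty$ and $\varphi\in C_c^\infty(\R^2)$. For all $x,y\in\R^2$ and $l\ge1$,
\[
\|v(x)-v(y)\|_{L^p(\mu)}\le C\log(2+|x-y|),\qquad
\Big\|\int\varphi\Big(\frac{z-x}{l}\Big)(\nabla u(z)-M)\,dz\Big\|_{L^p(\mu)}\le C_\varphi\, l ,
\]
where $\nabla u$ is understood in the sense of distributions.
\end{theorem}

We denote by $\bar u_l(x)$ the average of $u$ on the ball $B_l(x)$, and by $d\theta$ the uniform probability measure on $\R^m/\Lambda$.

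\begin{theorem}[Crystalline order]\label{main}
Let $\beta\in(0,\infty]$, and let $\mu$ be any translation invariant equilibrium state.
\begin{itemize}
\item[(i)] The limit $\Theta(u):=\lim_{l\to\infty}\bar u_l(0)$ exists almost surely, and
\[
\EE\,|u(x)-Mx-\Theta(u)|^2\le C\qquad\text{for all }x\in\R^2 .
\]
\item[(ii)] For every $G\in\R^m$ such that $G\cdot\Lambda\subset2\pi\Z$,
\[
\lim_{l\to\infty}\ \sup_{x,y\in\R^2}\Big|\EE\,e^{iG\cdot(\bar u_l(x)-\bar u_l(y))}-e^{iG\cdot M(x-y)}\Big|=0 .
\]
\item[(iii)] We have $\mu=\int_{\R^m/\Lambda}\mu_\theta\,d\theta$, where each $\mu_\theta$ is an equilibrium state concentrated on $\{\Theta=\theta\}$, and $\tau_a\mu_\theta=\mu_{\theta+Ma}$. The law of the dislocation density $\nabla u$ under $\mu_\theta$ is invariant under $\tau_a$ if and only if $Ma\in\Lambda$.
\end{itemize}
\end{theorem}

In particular, no translation invariant equilibrium state is extremal. By Proposition \ref{exist}, periodic equilibrium states which are not translation invariant exist at every temperature.

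\subsection{The balance of configurational forces}
For $\R^m$-valued fields $g,h$ we define the $\R^2$-valued field $B(g,h)$ by
\[
B_i(g,h):=\tfrac12\big(\partial_ig\cdot Qh+\partial_ih\cdot Qg\big).
\]
Repeated spatial indices are summed. We write $r\sim r'$ if $\frac18\le r/r'\le8$.

\begin{lemma}\label{div}
Let $r\sim r'$. There is a matrix-valued bilinear map $T_{r,r'}$, commuting with translations, such that for fields $g,h$ with frequencies in $\mathcal C_r$ and $\mathcal C_{r'}$ respectively,
\[
B(g,h)=\Div T_{r,r'}(g,h),\qquad \|T_{r,r'}(g,h)\|_p\le Cq_r\|g\|_{2p}\|h\|_{2p}.
\]
\end{lemma}

\begin{proof}
On these frequencies $Q$ is the convolution with a real Schwartz kernel $K$ such that $K(-z)=K(z)^T$ and, by \eqref{ker}, $\int|z||K(z)|\,dz\le Crq_r$. We have
\[
2B_i(g,h)=\partial_i(g\cdot Qh)+\big(\partial_ih\cdot Qg-g\cdot Q\partial_ih\big).
\]
Setting $\Phi_{i,z}(x):=g(x)\cdot K(z)\partial_ih(x-z)$, the last bracket equals
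\[
\int\big(\Phi_{i,z}(x+z)-\Phi_{i,z}(x)\big)\,dz=\partial_j\int\!\!\int_0^1z_j\,\Phi_{i,z}(x+tz)\,dt\,dz .
\]
This defines $T_{r,r'}$, and the estimate follows from H\"older's inequality.
\end{proof}

Let $f:=\nabla W(u)$, which is a bounded field. For $R\ge64$ we introduce the stress carried by the scales below $R$,
\begin{equation}\label{TR}
T^R:=W(u)\,I+\sum_{\substack{r\ge\frac14,\ r'\ge1,\ r\sim r'\\ \min\{r,r'\}<R/4}}T_{r,r'}(v_r,v_{r'})-\sum_{r\le2,\ r'\le\frac12,\ r\sim r'}T_{r,r'}(Q^{-1}f_r,v_{r'}),
\end{equation}
and the remainder $B^R:=B(S_{R/4}v,S_{R/4}v)$. The first sum in \eqref{TR} is finite. Since $|Q^{-1}f_r|\le Cq_r^{-1}$, the terms of the second sum have norm at most $Cr^{2/3}$, by Lemmas \ref{apriori} and \ref{div}. So it converges for every $p$.

\begin{proposition}\label{ward}
In every equilibrium state, for every $R\ge64$ and every even integer $p\ge2$,
\[
\|v_R\|_p\le C\big(\|P_RT^R\|_p+R\,\|B^R\|_p+(\beta R)^{-\frac12}\big).
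\]
\end{proposition}

\begin{proof}
Fix $x_0$ and a unit vector $\nu\in\R^m$, and set
\[
Y:=\nu\cdot v_R(x_0),\qquad \xi:=M^+Q^{-1}[\psi_R(\cdot-x_0)\nu].
\]
Then $\xi$ is a Schwartz vector field with frequencies in $\mathcal C_R$, and
\begin{equation}\label{xi}
\int v\cdot QM\xi=Y,\qquad\int\xi=0,\qquad \|\xi\|_{L^\infty}\le \frac CR,\qquad \|\xi\|_{L^1}\le CR .
\end{equation}

\smallskip
\textit{Step 1. A corrected inner variation.}
For $\e\le\frac18$ let $w:=S_\e v$ and $h:=w-S_1v$, and define
\[
Lh:=\tfrac12\big(Q(\xi_i\partial_ih)-\partial_i(\xi_iQh)\big),\qquad
X_\e:=M\xi+S_\e(\xi_i\partial_iw)-S_\e Q^{-1}Lh .
\]
The frequencies of $h$ lie in $\{|k|\ge1\}$, hence those of $Lh$ lie in $\{|k|>\frac12\}$. So $X_\e=X_\e(u)$ is well defined, and it belongs to $\Sch$ for every $u\in\X$. Its first two terms approximate the inner variation $\xi_i\partial_iu$. The correction is chosen so that
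\begin{equation}\label{L}
\int g\cdot Lh=\int\xi\cdot B(g,h).
\end{equation}
Let $\partial_\zeta E:=\int v\cdot Q\zeta+\int f\cdot\zeta$ be the first variation of the energy. We claim that, as $\e\to0$,
\begin{equation}\label{claim}
\partial_{X_\e}E\to Y+Z\quad\text{in }L^p(\mu),\qquad Z:=-\int\nabla\xi:T^R+\int\xi\cdot B^R .
\end{equation}

\smallskip
\textit{Step 2. Proof of \eqref{claim}.}
By \eqref{xi} and \eqref{L},
\begin{equation}\label{el}
\int v\cdot QX_\e=Y+\int\xi\cdot\big(B(w,w)-B(w,h)\big)=Y+\int\xi\cdot B(S_{1/4}v,S_1v).
\end{equation}
In the last equality we replaced $B(w,S_1v)$ with $B(S_{1/4}v,S_1v)$. Their difference has frequencies in $\{|k|\ge2\}$, and is therefore orthogonal to $\xi$.

Next, let $u^\e:=Mx+w$ and $g:=Q^{-1}(S_\e-S_4)f$. Since $S_\e\xi=\xi$ and $S_4Lh=0$, \eqref{L} gives
\begin{equation}\label{pot}
\int f\cdot X_\e=\int S_\e f\cdot\xi_i\partial_iu^\e-\int\xi\cdot B(g,h).
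\end{equation}
By Lemma \ref{apriori},
\[
\|S_\e f-\nabla W(u^\e)\|_{2p}\le\|S_\e f-f\|_{2p}+C\|u-u^\e\|_{2p}\le C\e^{\frac23},\qquad\|\nabla u^\e\|_{2p}\le C\e^{-\frac13}.
\]
Up to an error $O(\e^{1/3})$ in $L^p(\mu)$, the first term on the right of \eqref{pot} is thus $-\int W(u^\e)\Div\xi$. It converges to $-\int W(u)\Div\xi$.

Finally, we expand
\[
B(S_{1/4}v,S_1v)=\sum_{r\ge\frac14,\ r'\ge1}B(v_r,v_{r'}),\qquad B(g,h)=\sum_{\e\le r\le2,\ \e\le r'\le\frac12}B(Q^{-1}f_r,v_{r'}).
\]
The first series converges absolutely in $\|\cdot\|_p$, by Lemma \ref{apriori}. Its terms with $\min\{r,r'\}\ge R/4$ add up to $B^R$. Consider any other term of the two sums, so that $\rho:=\min\{r,r'\}\le R/8$. If $r\not\sim r'$, its frequencies satisfy $|k|\ge\frac1{2\rho}-\frac1{8\rho}\ge\frac3R$, and it is orthogonal to $\xi$. If $r\sim r'$, it is a divergence by Lemma \ref{div}. Inserting this in \eqref{el} and \eqref{pot} proves \eqref{claim}.

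The integral $\int\nabla\xi:T^R$ is the value at $x_0$ of the convolution of $P_RT^R$ with a kernel whose $L^1$ norm is at most $C/(Rq_R)\le C$. Together with \eqref{xi}, this gives
\begin{equation}\label{Z}
\|Z\|_{L^p(\mu)}\le C\big(\|P_RT^R\|_p+R\|B^R\|_p\big).
\end{equation}
If $\beta=\infty$, then $\partial_{X_\e}E=0$. Hence $Y=-Z$, and the proof is complete.

\smallskip
\textit{Step 3. Integration by parts.}
Let $\beta<\infty$. Let $F$ be a polynomial in finitely many variables $\int\eta\cdot v$, with $\eta\in\Sch$ and $\int\eta=0$. These variables have all moments by Lemma \ref{apriori}, while $\int v\cdot Q\zeta$ has all exponential moments by \eqref{gibbs}. So we can apply \eqref{gibbs} to $F$ and $t\zeta$, and differentiate at $t=0$:
\begin{equation}\label{ibp}
\EE\,\partial_\zeta F=\beta\,\EE\,[F\,\partial_\zeta E].
\end{equation}
We show that \eqref{ibp} remains true for the random direction $\zeta=X_\e$. The field $X_\e-M\xi$ is a finite sum of terms of the form
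\[
b*(\xi_i\,c*v)=\sum_j\int\xi_i(y)\,(c*v)_j(y)\,b(\cdot-y)e_j\,dy ,
\]
where $b,c$ are matrix-valued Schwartz kernels and $\int c=0$. Up to numerical factors, the pairs $(b,c)$ are the kernels of
\[
(S_\e,\ \partial_iS_\e),\qquad\big(S_\e,\ \partial_i(S_\e-S_1)\big),\qquad\big(\partial_iQ^{-1}(S_\e-S_4),\ Q(S_\e-S_1)\big).
\]
Apply \eqref{ibp} to the function $F\,(c*v)_j(y)$ in the direction $b(\cdot-y)e_j$, multiply by $\xi_i(y)$, sum over $j$ and integrate in $y$. The only additional term is $\EE[F]\,\tr(c*b)(0)\int\xi_i$, which vanishes by \eqref{xi}.

We now choose $F=Y^{p-1}$. The terms of $X_\e$ which contain $h$ are annihilated by $P_R$, so that
\[
\partial_{X_\e}Y=\nu\cdot P_R\big(M\xi+\xi_i\partial_iS_1v\big)(x_0).
\]
This variable does not depend on $\e$, and its norm in $L^p(\mu)$ is at most $C/R$. Letting $\e\to0$ in \eqref{ibp}, we obtain
\[
\EE\,[Y^{p-1}(Y+Z)]\le\frac C{\beta R}\,\|Y\|_{L^p(\mu)}^{p-2}.
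\]
Therefore $\|Y\|_{L^p(\mu)}\le\|Z\|_{L^p(\mu)}+C(\beta R)^{-1/2}$, and we conclude by \eqref{Z}.
\end{proof}

\subsection{Proof of Theorem \ref{unif}}
Assume that $\|v_r\|_p\le C r^\alpha$ for all $r\ge\frac14$ and all $p$, where $\alpha\in\{\frac13,\frac23\}$. Then $\|\nabla S_{R/4}v\|_p+\|QS_{R/4}v\|_p\le CR^{\alpha-1}$. Hence, for the pairs in the first sum of \eqref{TR},
\begin{equation}\label{boot}
R\,\|B^R\|_p\le CR^{2\alpha-1},\qquad\|T_{r,r'}(v_r,v_{r'})\|_p\le Cr^{2\alpha-1}.
\end{equation}
By Lemma \ref{apriori} the assumption holds for $\alpha=\frac23$. Then \eqref{boot} and Proposition \ref{ward} show that it holds for $\alpha=\frac13$. With this value, \eqref{boot} implies that $T^R$ converges to a field $T$, with $\|T\|_p\le C$ and $\|T-T^R\|_p\le CR^{-1/3}$. A second application of Proposition \ref{ward} yields
\begin{equation}\label{key}
\|v_R\|_p\le C\|P_RT\|_p+CR^{-\frac13}\qquad\text{for }R\ge64\text{ and even }p .
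\end{equation}
In particular, $\|v_r\|_p\le C\min\{r^{2/3},1\}$ for all $r$ and $p$. The first estimate of the theorem follows from \eqref{lp}.

For the second one, the contribution of $\nabla v_r$ to the integral has norm at most $Cl^2/r$. It also has norm at most $Cr$, as one sees by writing $\nabla v_r=\Delta(\Delta^{-1}\nabla v_r)$ and integrating by parts twice. It remains to sum $\min\{r,l^2/r\}$ over $r$. \qed

\subsection{Proof of Theorem \ref{main}}
\textit{Step 1. Summing over the scales.}
Since $\mu$ is translation invariant, $T$ is a stationary field with finite second moment. Using its spectral measure and the inequality $\sum_R\hat\psi_R^2\le1$, we get $\sum_R\|P_RT\|_2^2\le\|T\|_2^2$. By \eqref{key} and Lemma \ref{apriori},
\[
\sum_r\|v_r\|_2^2\le C .
\]
The fields $v_r$ are jointly stationary. If $r/r'\ge4$, then $\hat\psi_r\hat\psi_{r'}=0$, so that $v_r(x)$ and $v_{r'}(x)$ are orthogonal in $L^2(\mu)$. Hence $V:=\sum_rv_r$ converges to a stationary field with $\|V\|_2\le C$. By \eqref{lp} we may take its continuous version $V(x)=V(0)+v(x)-v(0)$.

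By Wiener's ergodic theorem, the averages of $V$ and of $|V|^2$ on $B_l(0)$ converge almost surely. The averages of each $v_r$ tend to zero in $L^2(\mu)$, and therefore so do those of $V$. It follows that $\Theta$ exists almost surely, and that $u=Mx+\Theta+V$. This proves (i). Moreover, $\bar u_l(x)=Mx+\Theta+\bar V_l(x)$ with $\|\bar V_l\|_2\to0$, which proves (ii).

\smallskip
\textit{Step 2. Decomposition into phases.}
Let $\X_0$ be the set of configurations for which the averages of $v$ on $B_l(0)$ converge and those of $|v|^2$ stay bounded. It has full measure. It is invariant under translations, by the Cauchy-Schwarz inequality, and under the addition of elements of $\Sch$. On $\X_0$ we regard $\Theta$ as a map into $\R^m/\Lambda$, and we have
\[
\Theta(\tau_au)=\Theta(u)+Ma,\qquad\Theta(u+\zeta)=\Theta(u).
\]
Since $M$ is onto, the first identity shows that $\Theta$ is uniformly distributed. Let $\mu_\theta$ be the conditional law of $u$ given $\Theta=\theta$. Thanks to the second identity, we may multiply $F$ in \eqref{gibbs} by any bounded function of $\Theta$. Using countably many $F$ and $\zeta$, we deduce that almost every $\mu_\theta$ is an equilibrium state. For $\beta=\infty$ this is obvious.

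For each $a$ we have $\tau_a\mu_\theta=\mu_{\theta+Ma}$ for almost every $\theta$. By Fubini's theorem there is $\theta_0$ such that $\mu_{\theta_0}$ is an equilibrium state concentrated on $\X_0\cap\{\Theta=\theta_0\}$, and $\tau_a\mu_{\theta_0}=\mu_{\theta_0+Ma}$ for almost every $a$. If $Ma'\in\Lambda$, we choose $a$ such that this holds both for $a$ and for $a+a'$, and find that $\tau_{a'}\mu_{\theta_0}=\mu_{\theta_0}$. So we can redefine $\mu_{\theta_0+Ma}:=\tau_a\mu_{\theta_0}$ for all $a$. This modifies the family only on a null set.

\smallskip
\textit{Step 3. There are no other periods.}
Suppose that the law of $\nabla u$ under $\mu_\theta$ is invariant under $\tau_a$. Let $\mu'$ be the image of $\tau_a\mu_\theta$ under the map $u\mapsto u-Ma$. It is an equilibrium state for $W(\cdot+Ma)$, it is concentrated on $\{\Theta=\theta\}$, and it gives $\nabla u$ the same law as $\mu_\theta$. On $\{\Theta=\theta\}$ a configuration is determined by its gradient, so $\mu'=\mu_\theta$. By Lemma \ref{period}, $Ma\in\Lambda$. \qed

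\section{Failure of periodicity for ground states}\label{sec:per}

\subsection{Periodic configurations and their energy}
In this section $\beta=\infty$, $\kappa=0$, and $A$ is real, hence symmetric and even. Then
\[
A(k)=\int_{\R^2}(1-\cos k\cdot z)\,K(z)\,dz
\]
for a symmetric kernel $K$ which is even, smooth away from the origin and homogeneous of degree $-3$. Indeed, the right-hand side equals $\frac\pi2\int_{\mathbb S^1}|k\cdot\omega|K(\omega)\,d\omega$, so it suffices to take $2\pi K(\omega^\perp)=(A+A'')(\omega)$, with derivatives in the angle. The kernel need not be positive.

We say that $u$ is a {\it $\Gamma$-periodic configuration} if $\Gamma\subset M^{-1}\Lambda$ is a lattice of $\R^2$ and $v\in H^{1/2}_{\rm loc}$ is $\Gamma$-periodic. We denote spatial means by $\av\cdot$, and write $\delta_zv:=v(\cdot+z)-v$ and $K[y]:=y\cdot Ky$. The elastic and the total energy per unit area are
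\[
\El(u):=\frac12\av{v\cdot Av}=\frac14\Big\langle\int K(z)[\delta_zv]\,dz\Big\rangle,\qquad\F(u):=\El(u)+\av{W(u)} .
\]
Let $c_\infty$ be the infimum of $\F$ over all periodic configurations. For fixed $\Gamma$, minimizers exist by the direct method, and they are smooth by elliptic regularity for $Av=-\nabla W(u)$. A ground state is called {\it periodic} if $\nabla u$ is periodic with respect to some lattice of $\R^2$.

\begin{lemma}\label{pergs}
If $u$ is a ground state and $\nabla u$ is periodic with respect to a lattice $\Gamma$, then $u$ is a smooth $\Gamma$-periodic configuration and $\F(u)=c_\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{apriori}, $v$ is sublinear, hence $\Gamma$-periodic, and it is smooth by the equation. For $\gamma\in\Gamma$, the map $u+M\gamma=\tau_\gamma u$ is a ground state, so $M\gamma\in\Lambda$ by Lemma \ref{period}.

Let $u'$ be a smooth periodic configuration and $\eta:=u'-u$. Let $\chi$ be a cut-off between $B_l$ and $B_{l+1}$. Then
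\[
\int\chi\eta\cdot A(\chi\eta)-\int\chi^2\eta\cdot A\eta=\frac12\iint(\chi(x)-\chi(y))^2\,\eta(x)\cdot K(x-y)\eta(y)\,dx\,dy=O(l\log l).
\]
Therefore $0\le\Delta_{\chi\eta}E(u)=|B_l|\big(\F(u')-\F(u)+o(1)\big)$, and we conclude by density.
\end{proof}

Let $\mathcal A$ be the set of smooth, positive, even, $1$-homogeneous scalar symbols. With the topology of $C^\infty(\mathbb S^1)$ it is a Baire space.

\begin{theorem}[No periodic ground state]\label{aper}
Let $m=2$ and $W(u)=2-\cos2\pi u_1-\cos2\pi u_2$. Let $a_0\in\mathcal A$ satisfy $\partial_2^2a_0(1,0)<0$. For every sufficiently small $\e>0$ there is a neighborhood of $a_0$ in which a residual set of symbols $a$ has the following property: for all but countably many $t>0$, the energy with $A=aI$ and $M=\e\,{\rm diag}(1,t)$ has no periodic ground state.
\end{theorem}

Up to a rotation, the assumption says that $a_0$ is not convex. This is the condition under which straight dislocations prefer to zigzag \cite{HL}. For an example, let the two half-spaces carry anisotropic Dirichlet energies with Dirichlet-to-Neumann symbols $a_\pm(k)=((k_1\pm k_2)^2+\delta|k|^2)^{1/2}$. The symbol of the interface is $a_0=(a_+^{-1}+a_-^{-1})^{-1}$, and $\partial_2^2a_0(1,0)\to-1$ as $\delta\to0$. We stress that ground states do exist, by Proposition \ref{exist}, and that Theorem \ref{main} applies to these energies.

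\begin{theorem}[No bound on the period]\label{large}
Let $m=2$, let $A$ be any real symbol as above, and let $\Lambda$, the invertible matrix $M$ and $N\in\N$ be given. There is a smooth potential with period lattice $\Lambda$ for which no ground state is periodic with a cell of area at most $N$ times that of $M^{-1}\Lambda$.
\end{theorem}

\subsection{Proof of Theorem \ref{aper}}
The idea is that the first family of dislocations zigzags with a wavelength of its own, which cannot be commensurate with every spacing of the second family.

After a dilation of the plane we may assume that $M={\rm diag}(1,t)$ and that the potential is $W/\e$. The two components decouple. The first one is governed by the scalar problem with symbol $a$, misfit $(1,0)$ and potential $w/\e$, where $w(s):=1-\cos2\pi s$. This problem does not depend on $t$. Let $c(a)$ be its constant $c_\infty$, and let $c_1(a)$ be the infimum of its energy over the periodic configurations which depend only on $x_1$.

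\smallskip
\textit{Step 1. Straight dislocations are not optimal.}
Let $U(s)=s+g(s)$ minimize the one-dimensional energy with symbol $a_0$, among functions $g$ with a given integer period. The one-dimensional kernel is positive. So replacing two minimizers with their maximum and minimum would strictly decrease the sum of the energies, unless they are ordered. Comparing $U$ with the minimizers $U(\cdot+s)$ and $U(\cdot+1)-1$, and looking at the mean of the difference, we see that $U$ is nondecreasing and that $g$ is $1$-periodic. In particular, the oscillation of $g$ is at most $1$, and $U$ attains $c_1(a_0)$.

Let $\mathcal G:=\sum_{k\in2\pi\Z}|k||\hat g_k|^2$. As $\e\to0$, comparison with fixed competitors gives $\int_0^1w(U)\to0$. Then $\mathcal G\to\infty$, since otherwise a limit of $U$ would be a nonconstant integer-valued function in $H^{1/2}_{\rm loc}(\R)$.

By the assumption on $a_0$, a small multiple $h$ of $\sin2\pi x_2$ satisfies $\int_0^1a_0(1,h')<a_0(1,0)$. The configuration $U(x_1+h(x_2))$ has the same potential energy as $U(x_1)$. Its elastic energy is
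\[
\frac12\av{h\,a_0h}+\frac12\sum_{k\in2\pi\Z\setminus\{0\}}|k||\hat g_k|^2\int_\R a_0(1,s)\,d\pi_k(s),
\]
where the probability measure $\pi_k$ gives to the point $k'/k$ the squared modulus of the $k'$-th Fourier coefficient of $e^{ikh}$. The $j$-th moment of $\pi_k$ is $\int_0^1e^{-ikh}(ik)^{-j}\partial^je^{ikh}$, which tends to $\int_0^1(h')^j$ as $|k|\to\infty$. Since $h'$ is bounded, it follows that $\int a_0(1,s)\,d\pi_k\to\int_0^1a_0(1,h')$. Using $|\hat g_k|\le1$ for the finitely many low modes, we obtain
\[
c(a_0)\le c_1(a_0)+C-C^{-1}\mathcal G ,
\]
with $C$ independent of $\e$. Thus $c(a_0)<c_1(a_0)$ for small $\e$. Since $w\ge0$, the inequality $a'\le(1+\delta)a$ implies $c(a')\le(1+\delta)c(a)$, and likewise for $c_1$. So both functions are continuous, and $c<c_1$ in a neighborhood of $a_0$.

\smallskip
\textit{Step 2. Generic uniqueness of the angular spectrum.}
We use a convexity argument in the style of Ma\~n\'e \cite{Ma}. To a periodic configuration we associate the even atomic measure on $\mathbb S^1$
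\[
\sigma_u:=\frac12\sum_{k\ne0}|k||\hat v_k|^2\delta_{k/|k|},\qquad\text{so that}\quad\El(u)=\int a\,d\sigma_u .
\]
The function $c$ is concave. Given a smooth even $b$, it has a two-sided derivative in the direction $b$ exactly on the set
\[
\bigcap_{j\in\N}\ \bigcup_{s>0}\big\{a:\ a\pm sb\in\mathcal A,\ \ 2c(a)-c(a+sb)-c(a-sb)<s/j\big\}.
\]
This is a $G_\delta$ set. It is dense, because a concave function of one variable is differentiable almost everywhere. Intersecting over a countable dense family of directions $b$, we get a residual set.

Fix $a$ in this set, with $c(a)<c_1(a)$. If $u$ attains $c(a)$, then $c(a+sb)\le c(a)+s\int b\,d\sigma_u$ for small $s$ of both signs. Hence $\int b\,d\sigma_u=\partial_bc(a)$ for all $b$ in the family. So all periodic configurations attaining $c(a)$, whatever their periods, have the same measure $\sigma$.

\smallskip
\textit{Step 3. Incommensurability.}
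Suppose that for some $t$ the vectorial problem has a periodic ground state. By Lemma \ref{pergs}, its periods include $n\Z\times\frac nt\Z$ for some $n\in\N$. Its first component $u=x_1+v$ is a ground state of the scalar problem, and so it attains $c(a)$. The frequencies of $v$ belong to $\frac{2\pi}n(\Z\times t\Z)$.

They cannot all lie on the axes. Otherwise $v=g(x_1)+h(x_2)$, and the Euler-Lagrange equation gives
\[
0=\partial_1\partial_2\,w'(u)=h'(x_2)\,\partial_1\,w''(u).
\]
Since $u(\cdot,x_2)$ is onto and $w''$ is not constant, $h'=0$. This contradicts $c(a)<c_1(a)$. Therefore $\sigma$ has an atom at a direction whose slope is a nonzero rational multiple of $t$. As $\sigma$ does not depend on $t$ and has countably many atoms, this happens for at most countably many $t$. \qed

\subsection{Proof of Theorem \ref{large}}
We first show that two optimal networks cannot have different mean stresses, because alternating them in wide stripes would lower the energy. This is the mechanism of {\it stress domains} on crystal surfaces \cite{Mar,AVMJ}; a related argument for long-range spin systems is in \cite{BCK}.

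\begin{lemma}\label{domains}
Let $m=2$. If two $\Gamma$-periodic configurations $u^0,u^1$ both attain $c_\infty$, then $\av{W(u^0)}=\av{W(u^1)}$.
\end{lemma}

\begin{proof}
Both maps are smooth. Since $M$ is invertible, we can translate them so that $\av{v^0}=\av{v^1}=0$. We use the stress in the form
\[
T_u(x):=\Big(W(u(x))+\frac12\int K(z)[\delta_zv(x)]\,dz\Big)I+\frac14\int\!\!\int_0^1(\nabla K)(z)[\delta_zv(x-sz)]\otimes z\,ds\,dz .
\]
As $z\cdot\nabla K=-3K$, we have $\tr\av{T_u}=2\av{W(u)}+4\El(u)-3\El(u)=\F(u)+\av{W(u)}$. It is thus enough to prove that $D:=\av{T_{u^1}}-\av{T_{u^0}}$ vanishes. Suppose it does not, and choose $n\in\R^2$ with $n\cdot\Gamma\subset\Z$ and $b:=Dn\ne0$.

\smallskip
\textit{Step 1. Stripes.}
Let $L$ be a large integer; constants will not depend on it. Let $\chi$ be the convolution of the indicator function of $(0,L)+2L\Z$ with a fixed mollifier. Let $h$ be a periodic function with $h'=|\partial|\chi$, where $|\partial|$ is the square root of $-\partial^2$ on the line. Then $|\partial|h=-\chi'$, and $h'$ is the mollification of the principal value of $(L\sin(\pi s/L))^{-1}$. Setting $d(s):=1+\dist(s,L\Z)$, we get
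\begin{equation}\label{h}
|h'|\le\frac Cd,\qquad|h''|\le\frac C{d^2},\qquad\lambda_L:=\av{\chi h'}=\av{h\,|\partial|h}\ge\frac{\log L}{CL}.
\end{equation}
We regard $\chi$, $h$ and $d$ as functions of $x$ through $s=n\cdot x$, and notice that $\av{d^{-2}}\le C/L$.

The configuration $u:=\chi u^1+(1-\chi)u^0$ is $2L\Gamma$-periodic, and $v$ is bounded with all its derivatives, uniformly in $L$. Choose a symbol $A^\sharp\ge A$ which is smooth at the origin, and equal to $A$ outside a small ball containing no frequency of $v^0$ or $v^1$. Its kernel decays rapidly. Hence, up to an error $O(d^{-2})$, the density $\frac12v\cdot A^\sharp v+W(u)$ equals $\chi e^1+(1-\chi)e^0$, where $e^j:=\frac12v^j\cdot Av^j+W(u^j)$. Each $e^j-c_\infty$ is the divergence of a smooth $\Gamma$-periodic field. Integrating by parts, we obtain
\begin{equation}\label{wall}
\F(u)\le c_\infty+C/L .
\end{equation}

\smallskip
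\textit{Step 2. Relaxing the stripes.}
Let $\xi:=hb$. For $|t|\le t_0$, with $t_0$ independent of $L$, the map $\Phi_t:={\rm id}+t\xi$ is uniformly bi-Lipschitz, with Jacobian $J_t=1+t\Div\xi$. The periodic configuration $u\circ\Phi_t^{-1}$ has energy
\[
F(t)=\frac14\Big\langle\int K(z+t\delta_z\xi)[\delta_zv-tM\delta_z\xi]\,J_t(x)J_t(x+z)\,dz\Big\rangle+\av{W(u)J_t}.
\]
Since $|\delta_zv|+|\delta_z\xi|\le C|z|$ and $|\delta_zv|\le C$, we have
\begin{equation}\label{second}
|F''(t)|\le C\Big\langle\int\frac{|\delta_z\xi|^2+|\delta_zv|^2\big(|\nabla\xi(x)|^2+|\nabla\xi(x+z)|^2\big)}{|z|^3}\,dz\Big\rangle\le C\lambda_L+\frac CL\le C\lambda_L .
\end{equation}
Moreover,
\[
F'(0)=-\av{v\cdot AM\xi}+\av{T_u:\nabla\xi}.
\]
The first term is $O(1/L)$, because $AM\xi=-\chi'A(n)Mb$. In the second term we can replace $T_u$ with $\chi T_{u^1}+(1-\chi)T_{u^0}$ at a cost $O(1/L)$. Indeed, away from the walls only increments with $|z|\ge d/C$ contribute to the difference, which is therefore $O(1/d)$. We can then replace each $T_{u^j}$ with its mean, again at a cost $O(1/L)$, by an integration by parts and \eqref{h}. As $\nabla\xi=h'\,b\otimes n$, this gives $F'(0)=|b|^2\lambda_L+O(1/L)$. Together with \eqref{wall} and \eqref{second},
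\[
F(t)\le c_\infty+C/L+\big(t|b|^2+Ct^2\big)\lambda_L .
\]
For a small fixed $t<0$ and large $L$ this is less than $c_\infty$, a contradiction.
\end{proof}

It remains to build a potential for which the problem on a fixed cell has a first order transition. We use wells surrounded by high barriers. Let $\Gamma:=N!\,M^{-1}\Lambda$, which is contained in every sublattice of $M^{-1}\Lambda$ of index at most $N$. Fix $\rho>0$ such that the balls $B_{5\rho}(\lambda)$, $\lambda\in\Lambda$, are disjoint. Let $W_-,W_+:\R^2\to[0,1]$ be smooth and $\Lambda$-periodic, and such that
\begin{itemize}
\item $W_-(0)=1$, and $W_-$ is supported in $\{\dist(\cdot,\Lambda)<\rho\}$;
\item $W_+=1$ on $\{2\rho\le\dist(\cdot,\Lambda)\le3\rho\}$, and $W_+$ is supported in $\{\rho<\dist(\cdot,\Lambda)<4\rho\}$.
\end{itemize}
For large $H$ set $W_H:=HW_+-W_-$. All multiples of a period of $W_H$ lie in $\Lambda+B_\rho$, so its period lattice is exactly $\Lambda$. In what follows, constants are independent of $H$ and $\eta$.

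\begin{lemma}\label{gap}
Let $0<\eta<\frac14$, and let $H$ be large enough, depending on $\eta$. Every $\Gamma$-periodic configuration with $\av{W_H(u)}\le-\eta$ satisfies $\El(u)\ge C^{-1}\sqrt\eta\,\log H-C$.
\end{lemma}

\begin{proof}
We have $\av{W_-(u)}\ge\eta$ and $\av{W_+(u)}\le1/H$. Since $u(x+\gamma)=u(x)+M\gamma$, the integral over $\R^2$ of a function of $u-\lambda$ equals the integral over one cell of its sum over the coset $\lambda+M\Gamma$. There are finitely many cosets. So there is $\lambda\in\Lambda$ such that the set $\Omega:=\{x\in\R^2:|u(x)-\lambda|\le2\rho\}$ satisfies $\eta/C\le|\Omega|\le C$.

Let $\varphi$ be a Lipschitz cut-off between $B_{2\rho}$ and $B_{3\rho}$, and let $g:=\varphi(u-\lambda)$. The same unfolding gives $\|g-\mathbf 1_\Omega\|_{L^2}^2\le C/H$ and
\begin{equation}\label{unf}
\int\frac{\|\delta_zg\|_{L^2}^2}{|z|^3}\,dz\le C\Big\langle\int\frac{\min\{1,|\delta_zu|^2\}}{|z|^3}\,dz\Big\rangle\le C\big(1+\El(u)\big).
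\end{equation}
The function $\omega(z):=|\Omega\triangle(\Omega+z)|$ is subadditive, and $\|\delta_zg\|_{L^2}^2\ge\frac12\omega(z)-C/H$. Since $\int|\Omega\cap(\Omega+z)|\,dz=|\Omega|^2$, the average of $\omega$ on the annulus $\{r\le|z|<2r\}$ is at least $|\Omega|$ when $r\ge|\Omega|^{1/2}$. By the inequality $\omega(z)\ge\omega(jz)/j$, $j\in\N$, this average is at least $\frac12r|\Omega|^{1/2}$ when $r\le|\Omega|^{1/2}$. Such an annulus contributes at least $C^{-1}|\Omega|^{1/2}-C/(Hr)$ to the left-hand side of \eqref{unf}. We conclude by summing over the dyadic $r$ between $1/H$ and $|\Omega|^{1/2}$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{large}]
We show that, for large $H$, one of the potentials $sW_H$ with $s\ge1$ has the required property. If not, by Lemma \ref{pergs}, for every $s\ge1$ the $\Gamma$-periodic minimizers $u_s$ attain the constant $c_\infty$ of $sW_H$. By Lemma \ref{domains}, the number $P(s):=\av{W_H(u_s)}$ does not depend on the choice of the minimizer. By compactness, $P$ is then continuous.

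We use two competitors of the form $\Psi(Mx)$. First, let $\Psi$ project each ball $B_{4\rho}(\lambda)$ radially onto its boundary, and be the identity elsewhere. Then $\Psi\in W^{1,3/2}_{\rm loc}\subset H^{1/2}_{\rm loc}$ and $W_H(\Psi)=0$, so that
\begin{equation}\label{c0}
\El(u_s)+sP(s)\le C_0\qquad\text{for all }s\ge1 .
\end{equation}
Second, let $\Psi$ be the nearest point projection onto $\Lambda$, mollified at the scale $\delta/H$. If $\delta$ is a small constant, the mean of $W_H(\Psi)$ is at most $-\frac12$. This competitor satisfies $\av{|\delta_zv|^2}\le C\min\{1,|z|,H|z|^2\}$, so its elastic energy is at most $C_1\log H$. Hence $sP(s)\le C_1\log H-\frac s2$, and $P(s_1)\le-\frac14$ for $s_1:=4C_1\log H$.

Let $0<\eta<\frac14$. By \eqref{c0}, $\El(u_1)\le C_0+1$, so Lemma \ref{gap} gives $P(1)>-\eta$ for large $H$. By continuity, $P(s)=-\eta$ for some $s\in[1,s_1]$. For this $s$, Lemma \ref{gap} and \eqref{c0} yield
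\[
C^{-1}\sqrt\eta\,\log H-C\le\El(u_s)\le C_0+4C_1\eta\log H .
\]
This is false if we first take $\eta$ small and then $H$ large.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGL} M. Aizenman, S. Goldstein, J. L. Lebowitz, Bounded fluctuations and translation symmetry breaking in one-dimensional particle systems, {\it J. Stat. Phys.} 103 (2001).

\bibitem{AM} M. Aizenman, P. A. Martin, Structure of Gibbs states of one dimensional Coulomb systems, {\it Comm. Math. Phys.} 78 (1980).

\bibitem{AVMJ} O. L. Alerhand, D. Vanderbilt, R. D. Meade, J. D. Joannopoulos, Spontaneous formation of stress domains on crystal surfaces, {\it Phys. Rev. Lett.} 61 (1988).

\bibitem{BCH} R. Bauerschmidt, D. Conache, M. Heydenreich, F. Merkl, S. W. W. Rolles, Dislocation lines in three-dimensional solids at low temperature, arXiv:1811.12812.

\bibitem{BCK} M. Biskup, L. Chayes, S. A. Kivelson, On the absence of ferromagnetism in typical 2D ferromagnets, arXiv:math-ph/0608009.

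\bibitem{Bo} W. Bollmann, {\it Crystal Defects and Crystalline Interfaces}, Springer, 1970.

\bibitem{BMP} P. Bourgade, K. Mody, M. Pain, Optimal local law and central limit theorem for $\beta$-ensembles, {\it Comm. Math. Phys.} 390 (2022).

\bibitem{CGM} S. Conti, A. Garroni, S. M\"uller, Dislocation microstructures and strain-gradient plasticity with one active slip plane, arXiv:1512.03076.

\bibitem{CSa} V. Corica, F. Santilli, Non-local interfacial energies in grain boundaries via Dirichlet-to-Neumann map and energetic scaling, arXiv:2610.35133.

\bibitem{CSp} V. Corica, E. Spadaro, On the energy of semi-coherent intercrystalline interfaces, arXiv:2611.35951.

\bibitem{CV} M. Cozzi, E. Valdinoci, Plane-like minimizers for a non-local Ginzburg-Landau-type energy in a periodic medium, arXiv:1505.02304.

\bibitem{DR} F. Da Lio, T. Rivi\`ere, Three-term commutator estimates and the regularity of $\frac12$-harmonic maps into spheres, {\it Anal. PDE} 4 (2011).

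\bibitem{DPPS} L. De Luca, G. Pini, M. Ponsiglione, F. Santilli, Periodic ground states for a one-parameter family of nonlocal energies on the real line, arXiv:2607.29663.

\bibitem{DPS} L. De Luca, M. Ponsiglione, E. Spadaro, Two slope functions minimizing fractional seminorms and applications to misfit dislocations, arXiv:2207.04741.

\bibitem{Es} J. D. Eshelby, The force on an elastic singularity, {\it Philos. Trans. Roy. Soc. London A} 244 (1951).

\bibitem{FPS} S. Fanzon, M. Ponsiglione, R. Scala, Uniform distribution of dislocations in Peierls-Nabarro models for semi-coherent interfaces, arXiv:1908.04222.

\bibitem{GT} A. Giuliani, F. Theil, Long range order in atomistic models for solids, arXiv:1907.07923.

\bibitem{HL} J. P. Hirth, J. Lothe, {\it Theory of Dislocations}, second edition, Wiley, 1982.

\bibitem{Jo} K. Johansson, On fluctuations of eigenvalues of random Hermitian matrices, {\it Duke Math. J.} 91 (1998).

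\bibitem{KCO} M. Koslowski, A. M. Cuiti\~no, M. Ortiz, A phase-field theory of dislocation dynamics, strain hardening and hysteresis in ductile single crystals, {\it J. Mech. Phys. Solids} 50 (2002).

\bibitem{Ku} H. Kunz, The one-dimensional classical electron gas, {\it Ann. Physics} 85 (1974).

\bibitem{LS} T. Lebl\'e, S. Serfaty, Fluctuations of two dimensional Coulomb gases, {\it Geom. Funct. Anal.} 28 (2018).

\bibitem{Ma} R. Ma\~n\'e, Generic properties and problems of minimizing measures of Lagrangian systems, {\it Nonlinearity} 9 (1996).

\bibitem{Mar} V. I. Marchenko, Possible structures and phase transitions on the surface of crystals, {\it JETP Lett.} 33 (1981).

\bibitem{Mo} J. Moser, Minimal solutions of variational problems on a torus, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 3 (1986).

\bibitem{Pei} Y. R. Pei, Uniform displacement bounds and Gibbs limits for periodic one-dimensional Riesz gases, arXiv:2609.28503.

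\bibitem{VdM} J. H. van der Merwe, On the stresses and energies associated with inter-crystalline boundaries, {\it Proc. Phys. Soc. A} 63 (1950).

\end{thebibliography}

\end{document}
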